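\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\topd}{\operatorname{top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
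\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The regularity of Koszul modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the Castelnuovo--Mumford regularity of Koszul modules. For a vector space of dimension $n$ and a resonance variety of dimension $d\geq 3$, with $n\gg d$, the maximal regularity is $2^{n\cdot 2^{\Theta(d)}}$. The same holds for the degree from which the Hilbert function is polynomial. The lower bound is reached when the resonance variety is a single isotropic linear space. The linear bound in the effective Chen ranks theorem therefore fails by an exponential amount once the resonance is allowed to be non-reduced. We give applications to the Chen ranks of finitely presented groups.
\end{abstract}

\maketitle

\section{Introduction}

Koszul modules were introduced by Papadima and Suciu \cite{PS1,PS2} in order to study the Chen ranks of a group by means of commutative algebra. Their Hilbert functions are eventually polynomial, and the applications depend on knowing from which degree on. A sharp answer for modules of finite length led to a proof of the generic Green Conjecture \cite{AFPRW1,AFPRW2}. Aprodu, Farkas, Raicu and Suciu \cite{AFRS2} extended this answer to strongly isotropic resonance, and then deduced Suciu's Conjecture for all hyperplane arrangements \cite{AFRS3}. They ask in \cite[\S1.1]{AFRS2} for a bound on the regularity of a Koszul module when nothing is assumed about its support. In this paper we give such a bound and show that it has the correct shape.

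We first fix notation. For a complex vector space $V$ of dimension $n$ and a subspace $K\subseteq\bw^2V$, put $S=\Sym(V)$. The \emph{Koszul module} is the graded $S$-module
\begin{equation}\label{eq:W}
W(V,K)=\coker\Bigl\{\bw^3V\oo S(-1)\longrightarrow \bigl(\bw^2V/K\bigr)\oo S\Bigr\},
\end{equation}
the map being induced by the Koszul differential. By \cite{PS2}, its support is the \emph{resonance variety}
\[
\RR(V,K)=\bigl\{\alpha\in V^\vee: 0\neq \alpha\wedge\beta\in K^\perp \text{ for some }\beta\in V^\vee\bigr\}\cup\{0\}.
\]
The annihilator of $W(V,K)$ defines a subscheme $\mathbf{R}(V,K)\subseteq\PP(V^\vee)$, the \emph{projective resonance}. A subspace of $V^\vee$ is \emph{isotropic} if its second exterior power lies in $K^\perp$.

For a finitely generated graded module $M$, let $\sigma(M)$ be the least $q_0\geq 0$ such that $\dim M_q$ is given by the Hilbert polynomial for all $q\geq q_0$. If $M\neq0$ is generated in degree $0$, then
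\begin{equation}\label{eq:sigma-reg}
\sigma(M)\leq \reg(M)+1.
\end{equation}

\subsection{Effective bounds for Koszul modules}
The inequality $\sigma(W(V,K))\leq n-3$ is known in the following cases:
\begin{itemize}
\item $\RR(V,K)=\{0\}$, by \cite{AFPRW1,AFPRW2};
\item $\dim\RR(V,K)=2$, by \cite[Theorem 1.4]{AFRS2};
\item $\RR(V,K)$ is a union of isotropic subspaces and $\mathbf{R}(V,K)$ is reduced, by \cite[Theorem 1.1]{AFRS2}. This is equivalent to strong isotropicity, see \cite[Theorem 1.1]{AFRS1}.
\end{itemize}
Bounds for monomial subspaces $K$ are given in \cite{AFRSS}. In the second case the resonance may be arbitrarily non-reduced. One could therefore hope that nilpotents affect only the Hilbert polynomial, as they do for the upper McCool groups \cite{SW}, and that the degree $n-3$ is universal. Our main result shows that the behavior changes as soon as $\dim \RR(V,K)\geq3$.

\begin{theorem}\label{thm:main}
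\leavevmode
\begin{enumerate}
\item Let $\dim V=n\geq4$ and let $K\subseteq\bw^2V$ be any subspace with $\dim\RR(V,K)=d\geq1$. Then
\[
\sigma\bigl(W(V,K)\bigr)\leq \reg W(V,K)+1\leq 4^{\,n\cdot 2^{d}}.
\]
\item There is an absolute constant $c>0$ with the following property. For every $d\geq3$ and every sufficiently large $n$, there is a pair $(V,K)$ defined over $\Q$, with $\dim V=n$, such that $\RR(V,K)$ is a single isotropic linear subspace of dimension $d$ and
\[
\sigma\bigl(W(V,K)\bigr)\geq 2^{\,cn\cdot 2^{cd}}.
\]
For $d=3$ and $n=15m+33$ with $m\geq3$, one can achieve $\sigma(W(V,K))>2^{m+2}$.
\end{enumerate}
\end{theorem}

For each fixed $d\geq3$ the maximal regularity is thus exactly exponential in $n$. The resonance varieties in part (2) are linear, isotropic and irreducible, so reducedness is the only hypothesis of the effective Chen ranks theorem that they violate.

The upper bound rests on the fact that one form of the bound $n-3$ does hold for every Koszul module.

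\begin{theorem}\label{thm:reduction}
Let $\dim V=n\geq4$ and let $K\subseteq\bw^2V$ be any subspace. If $\ell\subseteq V$ is a subspace with $\ell^\perp\cap\RR(V,K)=\{0\}$, then
\[
W_q(V,K)=\ell\cdot W_{q-1}(V,K)\quad\text{for all } q\geq n-3.
\]
\end{theorem}

The case $\ell=0$ is the vanishing theorem of \cite{AFPRW1,AFPRW2}. When the dimension of the resonance is not restricted, we obtain the following.

\begin{theorem}\label{thm:double}
As $K$ ranges over the subspaces of $\bw^2\C^n$, the maxima of $\reg W(\C^n,K)$ and of $\sigma(W(\C^n,K))$ are both $2^{2^{\Theta(n)}}$.
\end{theorem}

The same construction shows that $\PP^1\times X$ is a projective resonance scheme for every projective scheme $X$, see Corollary \ref{cor:murphy}. This bears on the problem of characterizing resonance schemes, posed in \cite[Question 3.4]{Fa}.

\subsection{Chen ranks of groups}
The Chen ranks $\theta_q(G)$ of a finitely generated group $G$ are the ranks of the lower central series quotients of $G/G''$. Take $V=H_1(G,\C)$ and let $K^\perp$ be the kernel of the cup product on $H^1(G,\C)$. This defines the Koszul module $W(G)$ and the resonance $\RR(G)$. By \cite{PS1}, a $1$-formal group satisfies
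\begin{equation}\label{eq:chen}
\theta_{q+2}(G)=\dim W_q(G)\quad\text{for all }q\geq0 .
\end{equation}
Theorem \ref{thm:main}(1) therefore gives an effective range in which the Chen ranks of any $1$-formal group are polynomial. In the other direction, our examples come from groups.

\begin{theorem}\label{thm:groups}
For every $d\geq3$ and every sufficiently large $n$, there is a finitely presented commutator-relators group $G$ with $b_1(G)=n$ such that
\begin{enumerate}
\item $\RR(G)$ is a single isotropic subspace of dimension $d$, and \eqref{eq:chen} holds;
\item the function $q\mapsto\theta_q(G)$ is not polynomial on the range $q\geq2^{\,cn\cdot2^{cd}}$.
\end{enumerate}
\end{theorem}

We record the limits of these results. We do not know whether the groups in Theorem \ref{thm:groups} can be chosen $1$-formal, so a better bound may hold in that class. We do not determine the optimal constant $c$. Nor do we settle the generic vanishing conjecture \cite[Conjecture 1.7]{AFRS2}, which concerns modules of finite length.

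\subsection{Outline of the proof of Theorem \ref{thm:main}}
We prove Theorem \ref{thm:reduction} in Section \ref{sec:upper}, using a Buchsbaum--Rim complex on a linear space that avoids the resonance. It bounds the length of an Artinian reduction of $W(V,K)$ by $2^{O(n)}$. The inductive method of Caviglia--Sbarra \cite{CS} and Chardin--Fall--Nagel \cite{CFN} then squares this bound once for each parameter.

The lower bound takes two steps. In Section \ref{sec:realization} we start from a bigraded quadratic algebra $R$ which is finite over a polynomial ring in $d-1$ variables. We build a Koszul module supported on one isotropic subspace of dimension $d$, whose Hilbert function determines that of $R$ in large degrees, up to a polynomial and apart from two bottom pieces. The algebra $R$ may need exponentially many generators as a module over the polynomial ring. In Section \ref{sec:binary} we exploit this by writing exponents in base $2$. A relation of degree about $2^m$ is then encoded by quadrics in $O(m)$ nilpotent variables. We apply this to the ideals of Mayr and Meyer \cite{MM,BS}.

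Transferring the regularity of an arbitrary module to an object of restricted type is an idea that appears in \cite{Ul}. Bounds which are singly exponential in the number of variables and doubly exponential in the dimension were obtained for Gr\"obner bases in \cite{MR}.

\section{Koszul modules and regularity}\label{sec:prelim}

Write $[v,w]\in W_0(V,K)$ for the class of $v\wedge w$. According to \eqref{eq:W}, these classes generate $W(V,K)$, subject to the relations in $K$ and to the \emph{Jacobi relations}
\begin{equation}\label{eq:jacobi}
u\,[v,w]=v\,[u,w]-w\,[u,v]\qquad(u,v,w\in V).
\end{equation}
The Koszul complex is exact, so we also have
\begin{equation}\label{eq:Z}
W(V,K)=Z/\delta_2(K\oo S),\qquad Z=\ker\{V\oo S(1)\to S(2)\},
\end{equation}
where $\delta_2(v\wedge w)=w\oo v-v\oo w$. The sheaf associated with $Z$ on $\PP=\PP(V^\vee)$ is $\Omega_{\PP}(2)$. Hence $K\oo\OO_{\PP}\to\Omega_{\PP}(2)$ is surjective away from $\mathbf{R}(V,K)$.

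\begin{lemma}\label{lem:pad}
Replacing $(V,K)$ by $(V\oplus\C u,\;K\oplus (V\wedge u))$ changes neither the Hilbert function of the Koszul module, nor the resonance variety, nor its isotropicity.
\end{lemma}

\begin{proof}
The space $K^\perp\subseteq\bw^2V^\vee$ is unchanged, and so are the generators in \eqref{eq:W}. The new Jacobi relations say exactly that $u$ acts as zero.
\end{proof}

Let $M$ be a finitely generated graded module over a polynomial ring $\Sym(A)$. If $M$ has finite length, $\topd(M)$ denotes the largest degree in which it is non-zero. A linear form $l$ is \emph{filter regular} on $M$ if $(0:_Ml)$ has finite length. A general form has this property, and then
\begin{equation}\label{eq:filter}
\reg(M)=\max\bigl\{\topd(0:_Ml),\ \reg(M/lM)\bigr\},
\end{equation}
see \cite[Proposition 20.20]{Ei}. Large regularity need not be visible in the Hilbert function of $M$ itself, but it is visible in that of some linear section.

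\begin{lemma}\label{lem:section}
If $M\neq0$ is generated in degree $0$, there is a subspace $\ell\subseteq A$ with $\sigma(M/\ell M)>\reg(M)$. If $A$ has a $\Q$-structure, then $\ell$ can be chosen rational.
\end{lemma}

\begin{proof}
Put $e=\reg(M)$. If $e=0$, take $\ell=A$. Otherwise choose a general (rational) basis $l_1,\dots,l_a$ of $A$, and set $M^i=M/(l_1,\dots,l_i)M$. Since $\reg(M^a)=0$, formula \eqref{eq:filter} gives an index $i$ with $\topd(0:_{M^{i}}l_{i+1})=e$. For every $q$ we have
\[
\dim(0:_{M^i}l_{i+1})_q=\dim M^i_q-\dim M^i_{q+1}+\dim M^{i+1}_{q+1}.
\]
The left side vanishes for $q\gg0$ but not for $q=e$. Therefore $\sigma(M^i)>e$ or $\sigma(M^{i+1})>e$.
\end{proof}

\section{Artinian reductions and the upper bound}\label{sec:upper}

\subsection{Proof of Theorem \ref{thm:reduction}}
Write $W=W(V,K)$. We may assume $\ell\neq V$. Put $S'=\Sym(V/\ell)$, $\PP'=\PP(\ell^\perp)$ and $\FF=\Omega_{\PP}(2)|_{\PP'}$. Fix $q\geq n-3$, so that $q\geq1$.

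The homology of the complex $\bw^\bullet V\oo S'$ is $\bw^\bullet\ell\oo S'_0$. The module $Z/\ell Z$ is the cokernel of its third differential, and therefore
\[
(Z/\ell Z)_q=\ker\{V\oo S'_{q+1}\to S'_{q+2}\}=H^0(\PP',\FF(q)).
\]
By hypothesis, $K\oo\OO_{\PP'}\to\FF$ is surjective. Let $\EE$ be its kernel. Then $(W/\ell W)_q$ embeds in $H^1(\PP',\EE(q))$, and we show that this group vanishes.

The bundle $\FF$ has rank $n-1$ and determinant $\OO(n-2)$. The Buchsbaum--Rim complex \cite[Theorem B.2.2]{La} gives a finite resolution $\cdots\to\mathcal C_1\to\mathcal C_0\to\EE\to0$ with
\[
\mathcal C_j=\bw^{n+j}K\oo(\Sym^j\FF^\vee)(2-n).
\]
It suffices to prove that $H^{j+1}(\mathcal C_j(q))=0$ for all $j\geq0$. Set $t=q-n+2\geq-1$. The Euler sequence yields
\[
0\to\Sym^{j-1}V^\vee\oo\OO(t-j-1)\to\Sym^jV^\vee\oo\OO(t-j)\to(\Sym^j\FF^\vee)(t)\to0 .
\]
On a projective space of any dimension, $H^i(\OO(s))=0$ for $i\geq1$ and $s\geq-i$. Thus $H^{j+1}(\OO(t-j))$ and $H^{j+2}(\OO(t-j-1))$ both vanish, and the result follows. \qed

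\subsection{Proof of Theorem \ref{thm:main}(1)}
Choose general forms $l_1,\dots,l_d\in V$ and put $M^i=W/(l_1,\dots,l_i)W$. These modules are non-zero, generated in degree $0$, and have linear presentations over $S$. The form $l_{i+1}$ is filter regular on $M^i$, and $M^d$ has finite length. Set
\[
r_i=\reg(M^i),\qquad \lambda_i=\dim(0:_{M^i}l_{i+1})\ \ (i<d),\qquad\lambda_d=\dim M^d,
\]
and $\mu_i=(r_i+1)(\lambda_i+1)$. Theorem \ref{thm:reduction} gives $r_d\leq n-4$, whence
\begin{equation}\label{eq:base}
\lambda_d\leq\binom n2\binom{2n-4}{n-4},\qquad \mu_d\leq n^3\,4^{n-2}\leq8^n .
\end{equation}

\begin{claim*}
For $i<d$ we have $\lambda_i\leq(r_{i+1}+1)\lambda_{i+1}$ and $r_i\leq r_{i+1}+\lambda_i$.
\end{claim*}

Let $H^i\subseteq M^i$ be the largest submodule of finite length. It lives in degrees $0,\dots,r_i$, so for $i<d$ it is killed by $l_{i+1}^{\,r_i+1}$. Hence $\dim H^i\leq(r_i+1)\lambda_i$, and this is also true for $i=d$. For $i<d$, the kernel and cokernel of $l_{i+1}$ on $H^i$ both have dimension $\lambda_i$. As $l_{i+1}$ is a non-zero-divisor on $M^i/H^i$, this cokernel embeds in $H^{i+1}$. This proves the first inequality.

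For the second, write $l=l_{i+1}$ and consider the exact sequences
\[
0\to lM^i\to M^i\to M^{i+1}\to0,\qquad 0\to(0:_{M^i}l)(-1)\to M^i(-1)\to lM^i\to0 .
\]
Since $M^i$ is linearly presented, the first shows that $\Tor_1^S(lM^i,\C)$ lives in degrees at most $r_{i+1}+2$. The second then shows that $(0:_{M^i}l)$ is generated in degrees at most $r_{i+1}+1$. If $r_i>r_{i+1}$, then $r_i=\topd(0:_{M^i}l)$ by \eqref{eq:filter}. In that case $(0:_{M^i}l)$ is non-zero in each of the degrees $r_{i+1}+1,\dots,r_i$. This proves the Claim.

It follows that $r_i+1$ and $\lambda_i+1$ are both at most $\mu_{i+1}$, so $\mu_i\leq\mu_{i+1}^2$. Together with \eqref{eq:base} this gives
\[
\reg(W)+1\leq\mu_1\leq 8^{\,n\cdot2^{d-1}}\leq4^{\,n\cdot2^d},
\]
and we conclude by \eqref{eq:sigma-reg}. \qed

\section{Koszul modules attached to quadratic algebras}\label{sec:realization}

\subsection{A bigraded construction}
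Let $A$ and $Y$ be non-zero vector spaces, and put
\[
P=A\oplus\C z,\qquad V=P\oo Y=V_1\oplus V_2,\qquad V_1=A\oo Y,\quad V_2=z\oo Y .
\]
We abbreviate $p\oo y$ to $py$. Consider the surjection
\[
\pi\colon V_1\wedge V_2\longrightarrow A\oo\Sym^2Y,\qquad xy\wedge zy'\longmapsto x\oo yy' .
\]
For a subspace $\Lambda\subseteq A\oo\Sym^2Y$, define
\[
K_\Lambda=\bw^2V_1\oplus\bw^2V_2\oplus\pi^{-1}(\Lambda).
\]
Koszul modules of pairs with $K\supseteq \bw^2V_1\oplus\bw^2V_2$ are bigraded; compare \cite{RS}.

\begin{lemma}\label{lem:bigraded}
Let $(\Lambda)$ be the ideal generated by $\Lambda$ in the bigraded ring $\Sym(A)\oo\Sym(Y)$. Then
\[
W_q(V,K_\Lambda)\cong\bigoplus_{u=1}^{q+1}\bigl(\Sym(A)\oo\Sym(Y)/(\Lambda)\bigr)_{u,\,q+2}\cdot z^{q+2-u},
\]
and $V=P\oo Y$ acts by multiplication.
\end{lemma}

\begin{proof}
Let $\mm_i$ be the irrelevant ideal of $\Sym(V_i)$. For $K=\bw^2V_1\oplus\bw^2V_2$, the presentation \eqref{eq:W} is the tensor product of the Koszul presentations of $\mm_1(1)$ and $\mm_2(1)$. Hence $W(V,K_\Lambda)(-2)$ is the quotient of
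\[
\mm_1\oo\mm_2=\bigoplus_{u,v\geq1}\Sym^uV_1\oo\Sym^vV_2
\]
by the submodule generated by $\pi^{-1}(\Lambda)\subseteq V_1\oo V_2$.

The relations coming from $\ker\pi$ exchange the $Y$-entry of a factor from $V_1$ with that of a factor from $V_2$. When $u,v\geq1$, these transpositions generate all permutations of the $u+v$ entries. The quotient by $\ker\pi$ in bidegree $(u,v)$ is therefore $\Sym^uA\oo\Sym^{u+v}Y$. The remaining relations span $\Lambda\cdot(\Sym^{u-1}A\oo\Sym^{u+v-2}Y)$.
\end{proof}

\begin{corollary}\label{cor:murphy}
Let $B=\Sym(Y)/(Q)$ with $Q\subseteq\Sym^2Y$. There is a pair $(V,K)$ with $\dim V=2\dim Y$ such that
\[
\dim W_q(V,K)=(q+1)\dim B_{q+2}\ \text{ for all } q\geq0,\qquad \mathbf{R}(V,K)\cong\PP^1\times\Proj B .
\]
In particular, $\PP^1\times X$ is a projective resonance scheme for every complex projective scheme $X$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:bigraded} with $A=\C x$ and $\Lambda=x\oo Q$. Then $W_q(V,K_\Lambda)=xz\,\C[x,z]_q\oo B_{q+2}$. The associated sheaf is the line bundle $\OO(0,2)$ on the Segre embedding of $\PP^1\times\Proj B$. Finally, every projective scheme has an embedding in which it is cut out by quadrics.
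\end{proof}

\subsection{Koszul modules with one isotropic component}

\begin{definition}\label{def:admissible}
Let $A$ and $F$ be vector spaces of dimensions $a,b\geq1$. An \emph{admissible algebra} is a bigraded algebra
\[
R=\bigoplus_{u,j\geq 0}R_{u,j}=\Sym(A)\oo\Sym(F)\big/(L,Q),\qquad L\subseteq A\oo F,\quad Q\subseteq\Sym^2F,
\]
such that $\Sym(F)/(Q)$ is finite dimensional. Its \emph{tail} is the graded $\Sym(A)$-module $T$ with $T_u=\bigoplus_{j\geq2}R_{u,j}$.
\end{definition}

The space $Q$ contains a regular sequence of $b$ quadrics, so $\Sym(F)/(Q)$ vanishes in degrees greater than $b$. In particular $T$ is finitely generated, with generators in degree $0$.

\begin{theorem}\label{thm:realization}
Let $R$ be admissible, with tail $T$. There is a pair $(V,K)$ with $\dim V=(a+1)(b+1)$ such that $\RR(V,K)$ is an isotropic subspace of dimension $a+1$ and
\begin{equation}\label{eq:hilbert}
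\dim W_q(V,K)=(q+1)\binom{q+a+1}{a-1}+\dim R_{1,1}\cdot\binom{q+a}{a}+\sum_{u=1}^{q+1}\dim T_u
\end{equation}
for all $q\geq b-1$. If $R$ is defined over $\Q$, so is $K$.
\end{theorem}

\begin{proof}
We use the construction above with $Y=\C h\oplus F$ and $\Lambda=(A\oo Q)\oplus hL$. Let $K$ be spanned by
\begin{enumerate}
\item[(i)] the elements $zy\wedge zy'$, for $y,y'\in Y$;
\item[(ii)] the elements $xf\wedge x'y$, for $x,x'\in A$, $f\in F$ and $y\in Y$;
\item[(iii)] the subspace $\pi^{-1}(\Lambda)$, which contains all $xy\wedge zy'-xy'\wedge zy$.
\end{enumerate}
Thus $K_\Lambda=K\oplus\bw^2(Ah)$. Put $W=W(V,K)$. Give weight $0$ to $\overline V=Ph$ and weight $1$ to $U=P\oo F$. The subspaces $K$ and $K_\Lambda$ are homogeneous for this weight, so $W=\bigoplus_jW^{(j)}$. We compute each summand.

\smallskip
\emph{Weight $0$.} The space $K$ has no non-zero element of weight $0$. Hence $W^{(0)}=W(\overline V,0)$, which contributes the first term of \eqref{eq:hilbert}. For the same reason, the subspace $U^\perp\cong\overline V^\vee$ is isotropic.

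\smallskip
\emph{Weight $1$.} Let $\overline S=\Sym(\overline V)$. The weight $1$ part of the module $Z$ in \eqref{eq:Z} is the kernel of the multiplication map
\[
(\overline V\oo U\overline S)\oplus(U\oo\overline S)\longrightarrow U\overline S .
\]
The second summand maps isomorphically onto the target, so the kernel projects isomorphically onto the first summand. It follows that $\delta_2$ identifies $(\overline V\wedge U)\oo\overline S$ with $Z^{(1)}$. Therefore $W^{(1)}$ is the free $\overline S$-module on
\[
(\overline V\wedge U)/K^{(1)}\cong(A\oo F)/L=R_{1,1}.
\]
This contributes the second term of \eqref{eq:hilbert}.

\smallskip
\emph{Weight at least $2$.} The kernel of $W\to W(V,K_\Lambda)$ is generated by the classes $[xh,x'h]$, with $x,x'\in A$.

\begin{claim*}
These classes are annihilated by $U^2$.
\end{claim*}

By \eqref{eq:jacobi} and (ii), they are annihilated by $A\oo F$. It remains to show that $(zf)(zg)[xh,x'h]=0$ for $f,g\in F$. Put
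\[
\xi_x(y,y',y'')=(zy)\,[zy',xy''] .
\]
This is symmetric in $y',y''$ by (iii), and symmetric in $y,y'$ by \eqref{eq:jacobi} and (i). So it is symmetric in all three arguments. Take $(y_1,y_2,y_3,y_4)=(f,g,h,h)$. Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, set
\[
\alpha_i=(x'y_i)\,\xi_x(y_j,y_k,y_l),\qquad\beta_i=(xy_i)\,\xi_{x'}(y_j,y_k,y_l).
\]
By the symmetry just noted, these depend only on $i$. Applying \eqref{eq:jacobi} to $(zy_l)[xy_i,x'y_j]$ gives
\[
(zy_k)(zy_l)\,[xy_i,x'y_j]=\beta_i-\alpha_j .
\]
By (ii), the left side is zero if $i$ or $j$ lies in $\{1,2\}$. Hence $\beta_3=\alpha_1=\beta_2=\alpha_4$, and $(zf)(zg)[xh,x'h]=\beta_3-\alpha_4=0$. This proves the Claim.

\smallskip
Consequently $W^{(j)}=W(V,K_\Lambda)^{(j)}$ for $j\geq2$, and Lemma \ref{lem:bigraded} applies. The weight $j$ part of $\bigl(\Sym(A)\oo\Sym(Y)/(\Lambda)\bigr)_{u,q+2}$, for $u\geq1$, equals
\[
h^{q+2-j}R_{u,j}\ \text{ if } j<q+2,\qquad \Sym^uA\oo\bigl(\Sym(F)/(Q)\bigr)_j\ \text{ if } j=q+2,
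\]
and it is zero if $j>q+2$. In all cases it vanishes for $j>b$. When $q\geq b-1$ only the first case contributes, and we obtain the last term of \eqref{eq:hilbert}.

Since $W^{(j)}=0$ for $j>b$, a power of $U$ annihilates $W$, so $\RR(V,K)\subseteq U^\perp$. The reverse inclusion holds because $U^\perp$ is isotropic of dimension $a+1\geq2$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $R$ be an admissible algebra defined over $\Q$, whose tail satisfies $\reg(T)>b$. Let $d\geq a+1$ and $n\geq d(b+1)$. Then there is a pair $(V,K)$ defined over $\Q$, with $\dim V=n$, such that $\RR(V,K)$ is an isotropic subspace of dimension $d$ and
\[
\sigma\bigl(W(V,K)\bigr)\geq\reg(T)-1 .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:section} there is a rational subspace $\ell\subseteq A$ such that $T'=T/\ell T$ has $\sigma(T')>\reg(T)$. Choose $A'$ of dimension $d-1-a$. Replace $A$ by $A\oplus A'$, and $L$ by $L+(\ell\oplus A')\oo F$. The result is an admissible algebra with tail $T'$. Let $W$ be the Koszul module given by Theorem \ref{thm:realization} and Lemma \ref{lem:pad}. Taking first differences in \eqref{eq:hilbert}, we get
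\[
\reg(T)+1\leq\sigma(T')\leq\max\{\sigma(W),\,b-1\}+2 .
\]
Since $\reg(T)-1>b-1$, the assertion follows.
\end{proof}

\section{Binary encodings of relations of high degree}\label{sec:binary}

Fix a basis $x_1,\dots,x_a$ of $A$ and write $S_A=\Sym(A)$. We construct admissible algebras whose tails contain a truncation of $S_A/J$, where $J$ may have generators of degree exponential in $b$.

\subsection{Words}
Let $d_0,\dots,d_m\geq0$ be integers. A \emph{word of type} $(d_0,\dots,d_m)$ is a sequence $(w_0,\dots,w_m)$ of monomials in $S_A$ with $\deg w_i=d_i$. Its \emph{value} is the monomial $\prod_iw_i^{2^i}$. A \emph{carry} replaces two consecutive entries of the form $(x^2w,\,yw')$ by $(y^2w,\,xw')$, where $x$ and $y$ are variables. Carries are reversible and preserve type and value.

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item If $d_i\geq a$ for all $i<m$, then every monomial of degree $\sum_i2^id_i$ is the value of a word of type $(d_0,\dots,d_m)$.
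\item If $d_i\geq a+1$ for all $i<m$, then any two words of type $(d_0,\dots,d_m)$ with the same value are related by a sequence of carries.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for $m=0$, and we argue by induction on $m$.

(1) Given a monomial $\mu$, take the product of the variables which occur in it with odd exponent. Its degree is at most $a\leq d_0$ and has the parity of $d_0$. Since $\deg\mu\geq d_0$, we can multiply it by squares of variables to obtain a divisor $w_0$ of $\mu$ of degree $d_0$. Then $\mu/w_0$ is a square, and we apply induction to its square root.

(2) Write the common value as $w_0t^2=w_0't'^2$, where $t$ and $t'$ are the values of the words obtained by deleting the first entries. If $t=t'$, then $w_0=w_0'$ and induction applies. Otherwise, as $\deg t=\deg t'$, there are variables $x,y$ with
\[
\deg_xt<\deg_xt',\qquad\deg_yt>\deg_yt' .
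\]
Then $x^2$ divides $w_0$ and $y$ divides $t$. We may assume that $y$ divides $w_1$. This is automatic for $m=1$. For $m\geq2$, part (1) shows that $t/y$ is the value of a word of type $(d_1-1,d_2,\dots,d_m)$. Multiplying its first entry by $y$ gives a word with value $t$, which can be reached from $(w_1,\dots,w_m)$ by induction.

A carry in the first two entries now replaces $t$ by $tx/y$. This lowers the $\ell^1$-distance between the exponent vectors of $t$ and $t'$, so after finitely many steps we reach $t=t'$.
\end{proof}

\subsection{The encoding algebra}
Fix integers $\kappa\geq2$ and $m\geq1$, and a homogeneous ideal $J\subseteq S_A$. Let $I$ be a finite set with $|I|\geq2$, equipped with a \emph{level} function $e\colon I\to\{0,\dots,m\}$. For $\nu\in I$, let $F_\nu$ be a copy of $\Sym^\kappa A$, and define the linear map
\[
\phi_\nu\colon F_\nu\longrightarrow S_A,\qquad \phi_\nu(g)=g\bigl(x_1^{2^{e(\nu)}},\dots,x_a^{2^{e(\nu)}}\bigr).
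\]
Put $F=\bigoplus_\nu F_\nu$ and $N=\kappa\sum_\nu2^{e(\nu)}$. Using the products of the maps $\phi_\nu$, define
\begin{align*}
L&=\bigoplus_{e(\nu)=0}\ker\bigl\{A\oo F_\nu\to S_A\bigr\},\\
Q&=\bigoplus_\nu\Sym^2F_\nu\ \oplus\bigoplus_{\{\nu,\nu'\}}\ker\bigl\{F_\nu\oo F_{\nu'}\to S_A/J\bigr\},
\end{align*}
where the last sum runs over the two-element subsets of $I$. All variables of $F$ are nilpotent modulo $Q$, so we obtain an admissible algebra $R(J)$, with
\begin{equation}\label{eq:b}
b=|I|\binom{a+\kappa-1}{\kappa}.
\end{equation}
For $I'\subseteq I$, let $d_i(I')$ be $\kappa$ times the number of elements of $I'$ of level $i$.

\begin{proposition}\label{prop:encoding}
Assume the following.
\begin{enumerate}
\item[(a)] $d_i(I)\geq a+1$ for all $i<m$.
\item[(b)] $J$ has a set of homogeneous generators such that, for each generator $g$, there are $t\geq0$ and $\nu\neq\nu'$ with
\[
g\cdot\Sym^tA\subseteq\operatorname{im}\{F_\nu\oo F_{\nu'}\to S_A\}\quad\text{and}\quad d_i\bigl(I\setminus\{\nu,\nu'\}\bigr)\geq a\ \text{ for all } i<m .
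\]
\end{enumerate}
Then $(S_A/J)_{\geq N}(N)$ is a direct summand of the tail $T$ of $R(J)$. In particular, if $\reg(S_A/J)\geq N$, then
\[
\reg(T)\geq\reg(S_A/J)-N .
\]
\end{proposition}

\begin{proof}
The algebra $R(J)$ is graded by the degree in each $F_\nu$. Let $M(J)$ be the part having degree $1$ in every $F_\nu$. It is a direct summand of $T$, and a quotient of $S_A\oo\bigotimes_\nu F_\nu$. Multiplication induces a map
\[
\Phi\colon M(J)\longrightarrow(S_A/J)_{\geq N}(N),\qquad w\oo\bigotimes_\nu g_\nu\longmapsto w\prod_\nu\phi_\nu(g_\nu).
\]
We show that $\Phi$ is bijective.

Suppose first that $J=0$. Consider a tensor $w\oo\bigotimes g_\nu$ of monomials, with $\deg w=u$. Multiply together the $g_\nu$ on each level, and include $w$ on level $0$. This produces a word of type $(d_0(I)+u,d_1(I),\dots,d_m(I))$, whose value is the image of the tensor under $\Phi$. Every word of this type arises in this way.

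The relations $L$, together with the relations $Q$ between indices of equal level, allow us to exchange variables between any two factors on one level. Hence the class of the tensor in $M(0)$ depends only on its word. Since $\kappa\geq2$, a square $x^2$ dividing an entry of the word can be placed within a single factor $g_\nu$. Each carry is therefore realized by a relation of $Q$ between indices of consecutive levels. By (a) and Lemma \ref{lem:words}, the map $\Phi$ is bijective.

For general $J$, the module $M(J)$ is the quotient of $M(0)=(S_A)_{\geq N}(N)$ by the additional relations in $Q$. These span a submodule of $J_{\geq N}$. Let $g,t,\nu,\nu'$ be as in (b). By Lemma \ref{lem:words}(1), every monomial of degree at least $N-t-\deg g$ has the form $w\prod_{\mu\neq\nu,\nu'}\phi_\mu(g_\mu)$. So the additional relations include all multiples of $g$ of degree at least $N$, and they span $J_{\geq N}$.

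The last assertion follows from the inequality $\reg(S_A/J)\leq\max\{\reg((S_A/J)_{\geq N}),\,N-1\}$.
\end{proof}

\begin{example}\label{ex:two}
Let $a=2$ and $\kappa=4$. Take one index on each of the levels $0,\dots,m-1$, and two indices $\nu,\nu'$ on level $m$. Put $D=2^{m+2}$ and $J=(x_1^{2D},x_2^{2D})$. Since $x_i^{2D}=\phi_\nu(x_i^4)\,\phi_{\nu'}(x_i^4)$, conditions (a) and (b) hold. Here $N=3D-4$ and $\reg(S_A/J)=4D-2$, so
\[
b=5m+10,\qquad\reg(T)\geq2^{m+2}+2 .
\]
\end{example}

\section{Proof of the lower bounds}\label{sec:proof}

We use the ideals of Mayr and Meyer \cite{MM}, in the homogeneous form given by Bayer and Stillman \cite{BS}, and their quadratic version due to Koh \cite{Ko}. Only the following properties are needed.

\begin{theorem}[\cite{MM,BS,Ko}]\label{thm:MM}
There are absolute constants $C,\kappa\geq2$ and $\varepsilon>0$, with $\kappa$ an integer, such that the following hold.
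\begin{enumerate}
\item For all integers $r\geq1$ and $D\geq2$, there is a homogeneous ideal $J\subseteq S_A$ defined over $\Q$, with $\dim A\leq Cr$ and $\reg(S_A/J)\geq D^{2^r}$. It is generated by forms of degree at most $\kappa$ and by forms $gx^D-g'y^D$, where $x,y$ are variables and $g,g'$ are monomials of equal degree at most $\kappa$.
\item For all large $b$ there is an ideal generated by quadrics in $b$ variables, whose quotient ring has regularity at least $2^{2^{\varepsilon b}}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $d\geq3$ and $m\geq3$. In Example \ref{ex:two} we have $\reg(T)>b$, so Corollary \ref{cor:transfer} applies. For every $n\geq d(5m+11)$ it gives a pair with the required resonance and
\[
\sigma(W(V,K))>2^{m+2}.
\]
For $d=3$ this is the last assertion of the theorem. For any $d$ and large $n$, it gives $\log_2\sigma(W(V,K))\geq n/(6d)$. After decreasing $c$, this covers any bounded range of $d$.

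We may therefore assume that $a=d-1\geq C$. Put $r=\lfloor a/C\rfloor$ and $D=\kappa2^m$. Let $J$ be the ideal of Theorem \ref{thm:MM}(1), extended to a polynomial ring in exactly $a$ variables. This extension does not change the regularity. Let $I$ have $a+2$ elements on each of the levels $0,\dots,m$.

Condition (a) of Proposition \ref{prop:encoding} holds, and so does the numerical part of (b) for every pair of indices. For a generator of degree at most $\kappa$, we take its multiples of degree $2\kappa$ and two indices of level $0$. For a generator $gx^D-g'y^D$, we take $t=\kappa-\deg g$, an index of level $0$, and an index $\nu'$ of level $m$, noting that $x^D=\phi_{\nu'}(x^\kappa)$. Thus (b) holds.

By \eqref{eq:b} we have $b=(m+1)p$, where $p=(a+2)\binom{a+\kappa-1}{\kappa}$. Also $N<2(a+2)D$. For large $m$, Proposition \ref{prop:encoding} gives
\[
\reg(T)\geq D^{2^r}-2(a+2)D>\max\bigl\{b,\ 2^{m2^r}\bigr\}.
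\]
Given a large $n$, choose $m$ maximal with $d(b+1)\leq n$. Then $m\geq n/(2dp)$, and Corollary \ref{cor:transfer} yields a pair $(V,K)$ with the required resonance and
\[
\log_2\sigma\bigl(W(V,K)\bigr)\geq n\cdot\frac{2^r}{2dp}.
\]
Here $2^r$ grows exponentially in $d$, while $dp$ is a polynomial in $d$ of degree $\kappa+2$. The right side is therefore at least $cn\,2^{cd}$ for a suitable absolute constant $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
The upper bound follows from Theorem \ref{thm:main}(1) and $d\leq n$, or from Theorem \ref{thm:reduction} when $d=0$. For the lower bound, apply Lemma \ref{lem:section} to the algebra of Theorem \ref{thm:MM}(2) with $b=\lfloor n/2\rfloor$. A quotient of a quadratic algebra by linear forms is again quadratic. We thus obtain a quadratic algebra $B$ with at most $n/2$ generators and $\sigma(B)>2^{2^{\varepsilon b}}$. Corollary \ref{cor:murphy} and Lemma \ref{lem:pad} then give $K\subseteq\bw^2\C^n$ with $\sigma(W(\C^n,K))\geq\sigma(B)-2$. The bound for the regularity follows from \eqref{eq:sigma-reg}.
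\end{proof}

\section{Finitely presented groups}\label{sec:groups}

Let $v_1,\dots,v_n$ be a basis of $V$, and suppose that $K$ has a basis of elements $k=\sum_{i<j}c_{ij}(k)\,v_i\wedge v_j$ with integer coefficients. As in \cite[Proposition 6.2]{PS2}, we consider the group
\[
G_K=\Bigl\langle g_1,\dots,g_n\ \Big|\ \prod_{i<j}\bigl(g_ig_jg_i^{-1}g_j^{-1}\bigr)^{c_{ij}(k)}\Bigr\rangle,
\]
with one relator for each basis element $k$, the factors being taken in any order. By that result, $H_1(G_K,\C)=V$ and the kernel of the cup product is $K^\perp$. Thus $W(G_K)=W(V,K)$ and $\RR(G_K)=\RR(V,K)$. For these particular relators, \eqref{eq:chen} holds without any formality assumption.

\begin{lemma}\label{lem:group}
We have $\theta_{q+2}(G_K)=\dim W_q(V,K)$ for all $q\geq0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free group on $g_1,\dots,g_n$. Regard $\mathcal A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ as a localization of $S$ through $v_i\mapsto t_i-1$. Fox calculus identifies $(\Gamma'/\Gamma'')\oo\C$ with
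\[
\ker\{V\oo\mathcal A\to\mathcal A\}=Z\oo_S\mathcal A .
\]
Under this identification, $g_ig_jg_i^{-1}g_j^{-1}$ corresponds to
\[
v_j\oo(t_i-1)-v_i\oo(t_j-1)=\delta_2(v_i\wedge v_j).
\]
The relator attached to $k$ lies in $\Gamma'$ and corresponds to $\delta_2(k)$. By \eqref{eq:Z} we obtain
\[
(G_K'/G_K'')\oo\C\cong W(V,K)\oo_S\mathcal A .
\]
Since $W(V,K)$ is generated in degree $0$, the associated graded module of the right side, for the powers of the augmentation ideal, is $W(V,K)$. By Massey's theorem \cite{Ma}, its part of degree $q$ has dimension $\theta_{q+2}(G_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Take $G=G_K$, with $K$ as in Theorem \ref{thm:main}(2), and apply Lemma \ref{lem:group}.
\end{proof}

\end{document}
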